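\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Second-order asymptotics for the inducibility of $d$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Dossou-Olory, Sz\'ekely and Wagner proved that the maximum density of a $d$-ary tree $D$ in trees with $n$ leaves approaches the inducibility of $D$ with error $\OO(n^{-1})$ among all $d$-ary trees, and with error $\OO(n^{-1/2})$ among strictly $d$-ary trees. We show that the second error is at most $2d|D|^2/n$. This answers their question and proves a conjecture of Dossou-Olory and Wagner, and the bound is best possible up to an absolute constant factor. We then sharpen both estimates to asymptotic formulas: in each of the two families and for every $D$, the error multiplied by $n$ converges. We compute the limits for stars and binary caterpillars. Finally, we give a non-binary tree whose inducibility does not depend on $d$, which disproves a conjecture of the four authors.
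\end{abstract}

\maketitle

\section{Introduction}

Pippenger and Golumbic \cite{PG} introduced the inducibility of a graph in 1975 to measure how often it can occur as an induced subgraph of a large graph. Czabarka, Sz\'ekely and Wagner \cite{CSW} carried the notion over to rooted binary trees, where subtrees are induced by sets of leaves. The extension to $d$-ary trees is due to Czabarka, Dossou-Olory, Sz\'ekely and Wagner \cite{CDSW}. Exact values are known for few trees \cite{CSW,CDSW,DW}. Other cases have been bounded by computer search \cite{DWsmall} and by flag algebras \cite{BP}.

\medskip
The main results of \cite{CDSW} concern the speed at which the maximum density in trees with $n$ leaves tends to the inducibility. The error is shown to be $\OO(n^{-1})$ for $d$-ary trees and $\OO(n^{-1/2})$ for strictly $d$-ary trees, and Question~1 there asks whether the latter can be improved. Dossou-Olory and Wagner \cite{DW} obtained $\OO(n^{-1})$ in the strict setting for the so-called even trees, and conjectured that this rate holds for every tree. To our knowledge, theirs is the strongest result on the question so far.

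We prove this conjecture with the right dependence on all parameters. We also show that, in both settings, the error is a constant multiple of $n^{-1}$ up to $o(n^{-1})$. This is new even for binary trees.

\section{Definitions and Results}

A rooted tree is \emph{$d$-ary} if its internal vertices have at least $2$ and at most $d$ children, and \emph{strictly $d$-ary} if they have exactly $d$. The number of leaves of $T$ is written $|T|$. For a strictly $d$-ary tree, $|T|\equiv1\pmod{d-1}$. A set of leaves \emph{induces} the tree obtained from the smallest subtree containing it, rooted at its highest vertex, by suppressing all vertices with one child. Let $c(D,T)$ count the sets of leaves of $T$ that induce a tree isomorphic to $D$, and put $\gamma(D,T)=c(D,T)/\binom{|T|}{|D|}$.

For a $d$-ary tree $D$ with $k\ge2$ leaves and $n\geq k$, set
\[
M_n(D)=\max_{\substack{|T|=n\\ T\ d\text{-ary}}}\gamma(D,T),\qquad
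M^*_n(D)=\max_{\substack{|T|=n\\ T\text{ strictly }d\text{-ary}}}\gamma(D,T).
\]
Whenever $M_n^*$ appears, it is understood that $n\equiv1\pmod{d-1}$. By \cite[Theorem~3]{CDSW}, the sequence $M_n(D)$ is non-increasing. Its limit is the \emph{inducibility} $I_d(D)$. Theorem~3 and Corollary~6 of \cite{CDSW} state that
\[
M_n(D)=I_d(D)+\OO(n^{-1}),\qquad M_n^*(D)=I_d(D)+\OO(n^{-1/2}).
\]
Our two main theorems are the following.

\begin{theorem}\label{thm:rate}
For every $d\ge2$, every $d$-ary tree $D$ with $k\geq2$ leaves and every $n\ge k$,
\[
I_d(D)-\frac{2(d-2)k^2}{n}\le M_n^*(D)\le M_n(D)\le I_d(D)+\frac{k(k-1)}{2n}.
\]
\end{theorem}

\begin{theorem}\label{thm:limit}
For every $d\geq 2$ and every $d$-ary tree $D$ with $k\ge 2$ leaves, there are constants $\lambda_d(D)$ and $\lambda_d^*(D)$ such that
\[
M_n(D)=I_d(D)+\frac{\lambda_d(D)}n+o(n^{-1}),\qquad
M^*_n(D)=I_d(D)+\frac{\lambda^*_d(D)}n+o(n^{-1}).
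\]
They satisfy $\lambda_d(D)\ge0$ and $-2(d-2)k^2\le\lambda_d^*(D)\le\lambda_d(D)\le\binom k2I_d(D)$.
\end{theorem}

Theorem~\ref{thm:rate} is proved in Section~\ref{sec:strict} and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}. The second proof also expresses the constants through local statistics of extremal trees; see \eqref{eq:formula}. In Section~\ref{sec:examples} we find that stars attain the upper bound $\binom k2I_d(D)$, while $\lambda_d^*=-(d-2)k(k-2)/2$ for the binary caterpillar with $k\ge4$ leaves. Thus the lower bound in Theorem~\ref{thm:rate} is optimal up to an absolute constant factor. Section~\ref{sec:counter} disproves \cite[Conjecture~1]{CDSW}.

\medskip
Some ingredients come from earlier work. Duplicating a leaf, replacing leaves by trees, and padding vertices with extra leaves are all used in \cite{CDSW}. There the padding is extra weight that has to be diluted, which leads to the exponent $1/2$. Here each padding leaf is taken from a nearby place where it plays almost the same role. In Section~\ref{sec:limit} we distinguish between leaves in small pendant subtrees and leaves spread along a path. This distinction is familiar from the theory of exchangeable hierarchies \cite{FHP} and from the multinomial model of \cite{HS}, though we need no result from these papers. We also use the classical device of stratified sampling.

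\medskip
We write $q=d-1$ and $\kappa=\binom k2$, and $I=I_d(D)$ when $D$ is fixed. Let
\[
e(T)=k!\,c(D,T),\qquad t(T)=e(T)/|T|^k.
\]
So $t(T)$ is the probability that $k$ independent uniform leaves induce $D$. Here and below, a tuple is said to induce $D$ only if its entries are distinct.

The children of every vertex are listed in non-decreasing order of their numbers of leaves, with ties broken arbitrarily. This orders the leaves, and the set $L(v)$ of leaves below a vertex $v$ is an interval. For an internal vertex $v$, let $\Lambda(v)$ be the set of leaves below $v$ but not below its last child.

\section{Making a Tree Strictly $d$-ary}\label{sec:strict}

The following theorem strengthens \cite[Theorem~5]{CDSW}, where a tree with about $\sqrt n$ leaves is approximated by a strictly $d$-ary tree with $n$ leaves.

\begin{theorem}\label{thm:strict}
Let $T$ be a $d$-ary tree with $m$ leaves. There is a strictly $d$-ary tree $T^*$ with $n=q(m-1)+1$ leaves such that, for every $d$-ary tree $D$ with $k\le m$ leaves,
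\[
|\gamma(D,T^*)-\gamma(D,T)|\le\frac{2(d-2)k^2}{n}.
\]
\end{theorem}

For $d=2$ we take $T^*=T$, so let $d\ge3$. If a vertex $v$ of $T$ has $r$ children, let $x_i(v)$ be the last leaf below its $i$-th child. Every leaf of $T$ except the last one equals $x_i(v)$ for exactly one pair $(v,i)$ with $i<r$. Indeed, $v$ must be the lowest common ancestor of that leaf and the next one. We construct $T^*$ as follows.
\begin{itemize}
\item Replace each leaf $x$ by a star with $q$ leaves, all of which receive the \emph{label} $x$. Call the resulting tree $\widehat T$.
\item For every internal vertex $v$ of $T$, with $r$ children say, move $q-1=(d-r)+(r-2)$ of the leaves labelled $x_1(v)$. Attach $d-r$ of them to $v$, and add one to each of the stars that replaced $x_2(v),\dots,x_{r-1}(v)$. These are the \emph{moves at $v$}; see Figure~\ref{fig:moves}.
\item Delete $q-1$ of the leaves whose label is the last leaf of $T$.
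\end{itemize}
Vertices left with one child are suppressed, and moved leaves keep their labels. In the end each star has either shrunk to one leaf or grown to $d$ leaves, and each internal vertex of $T$ has $d$ children. Hence $T^*$ is strictly $d$-ary with $qm-(q-1)=n$ leaves.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[thick,scale=0.8,
wl/.style={circle,draw,fill=white,inner sep=1.8pt},
bl/.style={circle,fill,inner sep=2pt}]
\draw (-2,-1)--(0,0)--(0,-1);
\draw (0,0)--(2,-1)--(1.4,-2)--(2.6,-2)--(2,-1);
\foreach \s in {-2.5,-2,-1.5} {\draw (-2,-1)--(\s,-2); \node[wl] at (\s,-2) {};}
\foreach \s in {-0.5,0,0.5} {\draw (0,-1)--(\s,-2); \node[bl] at (\s,-2) {};}
\node at (0,0.35) {$v$};
\draw[dashed,->] (3.3,-1)--(4.7,-1);
\draw (5.7,-1)--(8,0)--(6.8,-1);
\draw (8,-1)--(8,0)--(10,-1)--(9.4,-2)--(10.6,-2)--(10,-1);
\node[wl] at (5.7,-1) {};
\node[wl] at (6.8,-1) {};
\foreach \s in {7.75,8.25,8.75} {\draw (8,-1)--(\s,-2); \node[bl] at (\s,-2) {};}
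\draw (8,-1)--(7.25,-2);
\node[wl] at (7.25,-2) {};
\node at (8,0.35) {$v$};
\end{tikzpicture}
\caption{The moves at $v$ for $d=4$ and $r=3$. White leaves have label $x_1(v)$, black leaves have label $x_2(v)$.}\label{fig:moves}
\end{figure}

The moves and deletions may be carried out one leaf at a time, in any order. At any stage, the \emph{light part} of $v$ consists of the leaves that are below $v$ but not in the branch that came from its last child. The sets $L(v)$ and $\Lambda(v)$ continue to refer to $T$.

\begin{lemma}\label{lem:moves}
Let $v$ be an internal vertex of $T$.
\begin{enumerate}
\item[(i)] At every stage, the light part of $v$ consists of the leaves with labels in $\Lambda(v)$. At most one leaf below $v$ has a label outside $L(v)$, and there is no such leaf if no move has been made at a proper ancestor of $v$.
\item[(ii)] Suppose that moving a leaf $y$ at $v$ changes the tree induced by a set $W$. Then $y\in W$, and $W\setminus\{y\}$ has at least two leaves below $v$, at least one of them in the light part.
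\end{enumerate}
\end{lemma}

\begin{proof}
A move at $w$ takes a leaf from the light part of $w$ to the light part of $w$. If $w$ is a proper ancestor of $v$, then $x_i(w)\in L(v)$ only when $x_i(w)$ is the last leaf of $L(v)$. That leaf is not in $\Lambda(v)$, and its star receives at most one leaf in the whole construction. This proves (i).

For (ii), clearly $y\in W$. If $W\setminus\{y\}$ misses the light part, then $y$ branches off from the rest of $W$ in the same way before and after the move, as if it were attached to $v$. If $W\setminus\{y\}$ has just one leaf below $v$, then that leaf and $y$ form a cherry, in the same position, before and after the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
We may assume that $d\ge3$, $k\geq 3$ and $n>2k^2$, since the claim is trivial otherwise. Put $n_1=qm$, so that $n_1>n$.

A uniform $k$-set of leaves of $\widehat T$ has a repeated label with probability at most $\kappa(q-1)/(n_1-1)$. Conditionally on having no repeated label, its labels form a uniform $k$-set in $T$ that induces the same tree. Thus
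\begin{equation}\label{eq:s1}
|\gamma(D,\widehat T)-\gamma(D,T)|\le(d-2)\kappa/n.
\end{equation}

Now perform the moves, treating children before their parents. Let $\mathcal E_v$ be the family of $(k-1)$-sets of leaves of $\widehat T$ that contain at least two leaves with labels in $L(v)$, at least one of them with label in $\Lambda(v)$. By Lemma~\ref{lem:moves}, one move at $v$ changes the number of copies of $D$ by at most $|\mathcal E_v|$. Let $\mathcal F_v$ be the family of $(k-1)$-sets whose labels lie below at least two different children of $v$. We claim that
\[
|\mathcal E_v|\le\tfrac32|\mathcal F_v|.
\]
Let $s_1\le\dots\le s_r$ be the numbers of leaves in the branches of $v$ in $\widehat T$. A set in $\mathcal E_v\setminus\mathcal F_v$ has $j\ge2$ leaves in some branch $i<r$ and no other leaf below $v$. Compare these sets with those that have $j-1$ leaves in branch $i$, one leaf in branch $r$ and no other leaf below $v$. The latter belong to $\mathcal F_v$, and they are different for different pairs $(i,j)$. Since $\binom{s_i}{j}\le\frac12\binom{s_i}{j-1}s_r$, the claim follows.

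A tree with at most $k-1$ leaves has at most $k-2$ internal vertices. So each $(k-1)$-set lies in at most $k-2$ of the families $\mathcal F_v$. As there are $d-2$ moves at each vertex, all the moves together change the density by at most
\begin{equation}\label{eq:s2}
\frac32(d-2)(k-2)\frac{\binom{n_1}{k-1}}{\binom{n_1}{k}}\le\frac{3(d-2)k(k-2)}{2(n-k)}\le\frac{3(d-2)k(k-1)}{2n}.
\end{equation}
Finally, each of the $d-2$ deletions changes the density by at most $k/n$. Adding this to \eqref{eq:s1} and \eqref{eq:s2} gives the bound $(d-2)(2k^2-k)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Replace each leaf of a $d$-ary tree $T$ by a binary tree with $R$ leaves. The result has at least $R^kc(D,T)$ copies of $D$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:tI}
t(T)\le I\qquad\text{for every $d$-ary tree }T.
\end{equation}
For $|T|=n$ we have
\begin{equation}\label{eq:tgamma}
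t(T)=\gamma(D,T)\prod_{j=1}^{k-1}\Big(1-\frac jn\Big)\ge\gamma(D,T)-\frac\kappa n,
\end{equation}
and the upper bound follows.

The lower bound is trivial if $n\le2(d-2)k^2$. Otherwise $n=q(m-1)+1$ with $m\ge k$. Apply Theorem~\ref{thm:strict} to a tree attaining $M_m(D)$, and recall that $M_m(D)\ge I$.
\end{proof}

\section{The Second-Order Term}\label{sec:limit}

Fix $D$ with $k\ge3$ leaves, since all densities equal $1$ when $k=2$. We treat two cases together: the \emph{general case} of all $d$-ary trees, and the \emph{strict case} of strictly $d$-ary trees with $d\ge3$. Put
\[
a_n=n\Big(\max_{|T|=n}t(T)-I\Big),\qquad a=\limsup_{n\to\infty}a_n,
\]
where the maximum is over the family in question. By Theorem~\ref{thm:rate} and \eqref{eq:tgamma}, the sequence $a_n$ is bounded, and
\begin{equation}\label{eq:an}
n\Big(\max_{|T|=n}\gamma(D,T)-I\Big)=a_n+\kappa I+\OO(n^{-1}).
\end{equation}
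We have to show that $a_n$ converges.

Let $N\to\infty$ along a sequence for which $a_N\to a$, and let $T=T_N$ attain the maximum in $a_N$. We shall associate a number $\Phi$ with these trees. Enlarging $T$ will show that $a$ is at most about $-\Phi$. Sampling from $T$ will show that \emph{every} late term $a_n$ is at least about $-\Phi$. Throughout, $\OO$-constants depend only on $d$ and $k$, and $\av f$ denotes the average of $f$ over the leaves of $T$.

\subsection*{Local densities}
Suppose that $j$ leaves are marked, each either a leaf of $T$ or a new leaf added to $T$. Their \emph{density} is the probability that they induce $D$ together with $k-j$ independent uniform leaves of $T$. We denote the tuple of random leaves by $Z$.

For a leaf $x$, let $\rho(x)$ be the density of $x$. For an internal vertex $v$, let $\rho(v)$ be the density of one new leaf attached to $v$. For any vertex $v$, consider the edge above $v$ (add one if $v$ is the root). Define $A(v)$, $B(v)$ and $S(v)$ as the densities of two new leaves that, respectively,
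\begin{itemize}
\item[$(A)$] form a cherry hanging from a vertex that subdivides this edge;
\item[$(B)$] are attached to two different vertices that subdivide this edge;
\item[$(S)$] are attached to the same vertex that subdivides this edge.
\end{itemize}

\begin{lemma}\label{lem:rho}
We have $\av{|\rho-I|}=\OO(N^{-1/2})$.
\end{lemma}

\begin{proof}
Replace a leaf $x$ by a binary tree with $j+1$ leaves, where $j=\lfloor\sqrt N\rfloor$. By \eqref{eq:tI},
\[
e(T)+jk\rho(x)N^{k-1}\le I(N+j)^k.
\]
Since $e(T)=IN^k-\OO(N^{k-1})$, this gives $\rho(x)\le I+\OO(N^{-1/2})$ for every $x$. On the other hand, $\av\rho=t(T)=I-\OO(N^{-1})$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $N\geq m^2$. Cut the leaves of $T$ into $m$ intervals of $\lfloor N/m\rfloor$ or $\lceil N/m\rceil$ leaves, and let $X$ contain one leaf from each. Every one of the densities above changes by $\OO(1/m)$ if the entries of $Z$ are drawn from $X$ instead.
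\end{lemma}

\begin{proof}
Change the distribution of one entry $z$ at a time, keeping the set $Y$ of the other entries and the marked leaves fixed. The tree induced by $Y\cup\{z\}$ is determined by which of the sets $L(w)$ contain $z$. Here it suffices to let $w$ range over $Y$, the lowest common ancestors of pairs in $Y$, and those children of these ancestors that have a leaf of $Y$ below them. Hence the leaves $z$ that yield $D$ form a union of $\OO(1)$ intervals. The two distributions differ by $\OO(1/m)$ on any interval.
\end{proof}

\subsection*{Decomposing an extremal tree}
Fix $0<\eta<1/d$. A vertex of $T$ is \emph{large} if its last child has more than $\eta N$ leaves below it, and \emph{small} otherwise. Leaves are small. The root and all ancestors of large vertices are large, and a small vertex has at most $d\eta N$ leaves below it. For a large vertex $v$, let $h(v)N$ be the number of leaves below its second-to-last child.

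If $h(v)\le\eta$, then all children of $v$ but the last are small. So the sets $\Lambda(v)$ with $v$ large and $h(v)\le\eta$ are disjoint. Let $\nu_N$ be the measure on $[0,\eta]$ to which each such $v$ contributes the mass $|\Lambda(v)|/N$ at the point $h(v)$. Passing to a subsequence, assume that $\nu_N$ converges weakly to a measure $\nu$. Fix $\varepsilon\in(0,\eta)$ with $\nu((0,\varepsilon])<\eta$. For each $\delta>0$ we then have $\nu_N([\delta,\varepsilon])<\eta$ for large $N$. Consequently there are positive numbers $\delta_N\to0$ with
\begin{equation}\label{eq:thick}
\nu_N([\delta_N,\varepsilon])\le\eta.
\end{equation}

We use the following terms.
\begin{itemize}
\item A large vertex $v$ is \emph{special} if $h(v)>\varepsilon$, and \emph{ordinary} otherwise.
\item The \emph{bundle} of an ordinary vertex $v$ is the set $\Lambda(v)$. It is \emph{thin} if $h(v)<\delta_N$, and \emph{thick} otherwise.
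\item A \emph{blob} is a set $L(u)$, where $u$ is small and is either a child of a special vertex or the last child of an ordinary vertex.
\item A \emph{segment} is the union of the bundles along a maximal path of ordinary vertices, each the last child of the previous one.
\end{itemize}
The blobs and bundles partition the leaves, and each has at most $d\eta N$ elements. By \eqref{eq:thick}, the thick bundles together have at most $\eta N$ elements.

There are fewer than $1/\varepsilon$ special vertices, because each has two children with more than $\varepsilon N$ leaves. The path of a segment ends just above a special vertex or a blob with more than $\eta N$ leaves. Thus the blobs and segments cut the leaves into $\OO(1/\varepsilon)$ intervals.

Pass to a further subsequence on which the number of special vertices and their numbers of children are constant, and on which the proportion of leaves below each of these children converges. Call such a child \emph{negligible} if the limit is $0$. Let $r_v\ge2$ be the number of non-negligible children of a special vertex $v$. For large $N$, the leaves below a negligible child form a blob.

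For $x$ in a blob, put $\beta(x)=g(x)=A(x)$. For $x$ in the bundle of $v$, put
\[
\beta(x)=B(v),\qquad
g(x)=\begin{cases}\max\{B(v),S(v)\}&\text{in the general case,}\\ S(v)&\text{in the strict case.}\end{cases}
\]
Let $\psi=q\beta-(q-1)g$. Set $\Delta=0$ in the general case, and
\[
\Delta=\sum_{v\text{ special}}(d-r_v)\big(I-\rho(v)\big)
\]
in the strict case. Along a final subsequence, the limit
\[
\Phi=\lim_{N\to\infty}\big(\kappa\av\psi+k\Delta\big)
\]
exists, since the expression is bounded for fixed $\varepsilon$.

\subsection*{The upper estimate}

\begin{proposition}\label{prop:upper}
We have $a\le-\Phi+\OO(\eta)$.
\end{proposition}

\begin{proof}
Here $o(1)$ refers to $N\to\infty$, with $\eta$ and $\varepsilon$ fixed.

\medskip
\emph{Step 1: deleting padding.} In the strict case, each special vertex $v$ has $d-r_v$ negligible children. Delete one leaf $y$ below each of them. The tuple $Z$ misses that child's branch with probability $1-o(1)$, so $\rho(y)=\rho(v)+o(1)$. The deletion lowers $e(T)$ by $k\rho(y)N^{k-1}$, and therefore changes $t(T)$ by
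\[
\frac kN\big(t(T)-\rho(y)\big)+\OO(N^{-2})=\frac kN\big(I-\rho(v)+o(1)\big).
\]
The number of deletions is bounded. Together they change $t(T)$ by $(k\Delta+o(1))/N$, change the local densities by $o(1)$, and leave the bundles intact. We keep the letters $T$ and $N$ for the resulting $d$-ary tree and its number of leaves. In both cases it now suffices to prove
\begin{equation}\label{eq:goal}
N\big(t(T)-I\big)\le-\kappa\av\psi+\OO(\eta)+o(1).
\end{equation}

\medskip
\emph{Step 2: enlarging.} Form $U$ by replacing every leaf $x$ of $T$ by a binary tree with $N$ leaves labelled $x$. Tuples with distinct labels contribute $t(T)$ to $t(U)$. Two leaves with the same label form a cherry in any tuple in which that label does not occur again. Hence
\begin{equation}\label{eq:U}
t(U)=t(T)+\frac\kappa N\av A+\OO(N^{-2}).
\end{equation}

\medskip
\emph{Step 3: rearranging the bundles.} We visit the ordinary vertices one by one and modify the current tree. Let $v$ be ordinary, and let its bundle in $T$ consist of branches with $s_1,\dots,s_p$ leaves, where $p\le d-1$. Put
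\[
\sigma=\sum_is_i,\qquad\sigma_1=\sum_is_i^2,\qquad\sigma_2=\sum_{i\ne j}s_is_j.
\]
Then $\sigma\le\sigma_1$ and $\sigma_2\le(d-2)\sigma_1$. In the strict case $p=d-1$, so also $\sigma_2\ge(d-2)\sigma$. We have three options, each of which gives a $d$-ary tree.
\begin{itemize}
\item Do nothing.
\item \emph{Split} $v$: replace it by a path of $p$ vertices, each carrying one of the $p$ enlarged branches.
\item \emph{Dissolve} $v$: replace it by a path of $N\sigma$ vertices, each carrying one leaf of the enlarged bundle.
\end{itemize}
In the last two options, the last child of $v$ hangs from the bottom of the path.

Splitting affects only tuples that contain two leaves from different branches of the enlarged bundle. There are $N^2\sigma_2$ ordered pairs of such leaves. Dissolving also affects tuples that contain two leaves from the same branch. There are $N^2\sigma_1(1-\OO(1/N))$ ordered pairs of this kind.

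Complete an affected pair by $k-2$ random leaves. With probability $1-\OO(\eta)$, their labels are distinct, avoid the bundle of $v$, and include no two from a common bundle. On this event, earlier modifications have no influence on the induced tree. Before the present modification, the pair is then in position $(A)$ at $v$ if it lies in one branch, and in position $(S)$ otherwise. Afterwards it is in position $(B)$.

Thus there is $\theta=\OO(\eta)$, independent of $v$, with the following property. Put
\[
u=B(v)-A(v)-\theta,\qquad w=S(v)-B(v)+\theta.
\]
Then the best of the three options raises $t$ by at least $\kappa H/N^2$, where
\[
H=\max\{0,\;-w\sigma_2,\;u\sigma_1-w\sigma_2\}.
\]

Write $y^+=\max\{y,0\}$. We claim that $H\ge(u-(d-2)w^+)\sigma$. This is clear if the coefficient of $\sigma$ is not positive. Otherwise it follows from $u\sigma_1-w\sigma_2\ge(u-(d-2)w^+)\sigma_1$. In the strict case with $w<0$, we have the better estimate
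\[
H=u^+\sigma_1-w\sigma_2\ge\big(u-(d-2)w\big)\sigma.
\]
For $x$ in the bundle of $v$, the definition of $\psi$ reads $\psi(x)=B(v)-(d-2)(S(v)-B(v))^+$ in the general case. In the strict case it is the same expression without the positive part. Moreover, $A(x)=A(v)+\OO(\eta)$, since $Z$ misses the bundle with probability $1-\OO(\eta)$. In both cases we conclude that
\[
H\ge\sum_{x\in\Lambda(v)}\big(\psi(x)-A(x)-\OO(\eta)\big).
\]

Sum this over $v$, and recall that $\psi=A$ on blobs. By \eqref{eq:U} and \eqref{eq:tI}, applied to the final tree,
\[
I\ge t(T)+\frac\kappa N\big(\av\psi-\OO(\eta)\big)-\OO(N^{-2}).
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection*{The lower estimate}

\begin{proposition}\label{prop:lower}
We have $\liminf_{n\to\infty}a_n\ge-\Phi-\OO(\eta)$.
\end{proposition}

\begin{proof}
We return to the original trees $T=T_N$. Let $m$ be a large integer and $n_1=qm$. In this proof we let $N\to\infty$ first and $m\to\infty$ afterwards, and $o(1)$ denotes a quantity that vanishes in this iterated limit.

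Cut the leaves of $T$ into $m$ intervals as in Lemma~\ref{lem:disc}, and call them \emph{blocks}. Choose one uniform leaf from each block, independently. Let $X$ be this sample and $T_0$ the tree it induces. A uniform leaf of a uniform block is within total variation distance $\OO(m/N)$ of a uniform leaf of $T$. The errors caused by this are absorbed in the $o(1)$ terms.

\medskip
\emph{Step 1: the sample.} Let $K(x,y)$ be the density of the leaves $x,y$, with $K(x,x)=0$. Tuples from $k$ distinct blocks contribute $\EE\,t(T_0)$ to $t(T)$. Two given entries share a block with probability $1/m$, and more than one such coincidence has probability $\OO(m^{-2})$. Hence
\[
m\big(t(T)-\EE\,t(T_0)\big)=\kappa\,\EE K(x,y)+o(1),
\]
where $x,y$ are independent uniform leaves of a uniform block.

With probability $1-\OO(1/(\varepsilon m))-o(1)$, we have $x\ne y$ and the block lies within one blob or one segment. Suppose first that it lies in a blob. Then $x$ and $y$ form a cherry whenever $Z$ misses the blob, so $K(x,y)=A(x)+\OO(\eta)$.

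Suppose next that the block lies in a segment. The probability that $x$ is in a thick bundle is at most $\eta+o(1)$. The probability that $x$ and $y$ share a thin bundle is $\OO(m\delta_N)$. In the remaining case, $x$ and $y$ lie in different bundles, say $x$ in that of $v$. These two bundles and the ones between them contain $\OO((\eta+1/m)N)$ leaves. If $Z$ misses all of these, then $x,y$ are in position $(B)$ at $v$. So $K(x,y)=B(v)+\OO(\eta+1/m)$.

Since $m(t(T)-I)=o(1)$, we obtain
\begin{equation}\label{eq:T0}
m\big(\EE\,t(T_0)-I\big)=-\kappa\av\beta+\OO(\eta)+o(1).
\end{equation}

\medskip
\emph{Step 2: replacing each leaf by $q$ leaves.} Call $x\in X$ \emph{lone} if it lies in a bundle that contains no other element of $X$. Call it \emph{crowded} if it lies in a bundle and is not lone. The probability that some thin bundle contains two elements of $X$ is $\OO(m^3\delta_N)$. Together with \eqref{eq:thick}, this shows that
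\begin{equation}\label{eq:crowded}
\EE\,\#\{\text{crowded leaves}\}\le m\big(\eta+o(1)\big).
\end{equation}
For large $m$, the last child of every ordinary vertex has at least two elements of $X$ below it. So if $x$ is lone and lies in the bundle of $v$, then $v$ is a vertex of $T_0$ with exactly two children, and $x$ is the first of them.

Form $T_1$ from $T_0$ by replacing each $x\in X$ by $q$ leaves labelled $x$, as follows.
\begin{itemize}
\item If $x$ is not lone, use a star (a single leaf if $q=1$). Put $G(x)=A(x)$.
\item If $x$ is lone with parent $v$ in $T_0$ and $g(x)=S(v)$, attach all $q$ leaves to $v$. Put $G(x)=S(v)$.
\item If $x$ is lone with parent $v$ in $T_0$ and $g(x)\ne S(v)$, replace $v$ by a path of $q$ vertices, each carrying one of the leaves. Put $G(x)=B(v)$.
\end{itemize}
The values $A,B,S$ here are those of $T$. The tree $T_1$ is $d$-ary with $n_1$ leaves, and $G(x)=g(x)$ unless $x$ is crowded.

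A tuple with distinct labels induces the same tree as its labels do. Two leaves labelled $x$ and $k-2$ random leaves of $T_1$ induce $D$ with probability $G(x)+\OO(1/m)$, by Lemma~\ref{lem:disc}. Therefore
\[
t(T_1)=t(T_0)+\frac{\kappa(q-1)}{qm^2}\sum_{x\in X}G(x)+\OO(m^{-2}).
\]
By \eqref{eq:T0} and \eqref{eq:crowded}, it follows that
\begin{equation}\label{eq:T1}
n_1\big(\EE\,t(T_1)-I\big)=-\kappa q\av\beta+\kappa(q-1)\av g+\OO(\eta)+o(1)
=-\kappa\av\psi+\OO(\eta)+o(1).
\end{equation}

In the general case the left side is at most $a_{n_1}$, which does not depend on $N$. This proves the proposition along multiples of $q$. The other values of $n$ follow from \eqref{eq:an} and the inequality $M_n(D)\ge M_{q\lceil n/q\rceil}(D)$.

\medskip
\emph{Step 3: the strict case.} Apply the construction of Section~\ref{sec:strict} to $T_0$, with children ordered by their sizes in $T_0$. It gives a strictly $d$-ary tree $T_0^*$ with $n=n_1-(q-1)$ leaves. The tree $T_1$ is exactly the stage of this construction at which only the moves at the parents of lone leaves have been made. From there we make the moves at the special vertices, then the $q-1$ deletions, and then the remaining moves.

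For fixed large $m$, the following statements hold with probability tending to $1$ as $N\to\infty$.
\begin{itemize}
\item Every $x\in X$ satisfies $|\rho(x)-I|\le N^{-1/4}$. This follows from Lemma~\ref{lem:rho} and Markov's inequality.
\item Every special vertex $v$ is a vertex of $T_0$ with exactly $r_v$ children. Indeed, each non-negligible child has a whole block below it, whereas the negligible children have only $o(N)$ leaves below them.
\end{itemize}
The other samples contribute $o(1)\,n_1^{k-1}$ to the expectations below, so we may disregard them.

The moves at special vertices and the deletions involve only $\OO(1/\varepsilon)$ leaves. During this phase, $k-1$ random leaves avoid those leaves and have distinct labels, different from any one given label, with probability $1-o(1)$. Lemma~\ref{lem:disc} therefore yields the following effects on $e$:
\begin{itemize}
\item removing a leaf from a star lowers $e$ by $kn_1^{k-1}(I+o(1))$;
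\item adding a leaf to a star raises $e$ by $kn_1^{k-1}(I+o(1))$;
\item attaching a leaf to a special vertex $v$ raises $e$ by $kn_1^{k-1}(\rho(v)+o(1))$.
\end{itemize}
Exactly $d-r_v$ leaves are attached to $v$. In total, this phase changes $e$ by
\begin{equation}\label{eq:special}
-kn_1^{k-1}\big(\Delta+(q-1)I+o(1)\big).
\end{equation}

For the remaining moves, let $L_0(v)$ and $\Lambda_0(v)$ denote the sets $L(v)$ and $\Lambda(v)$ taken in $T_0$. By Lemma~\ref{lem:moves}, the moves at $v$ change $e$ by $\OO(|\Lambda_0(v)|\,|L_0(v)|\,m^{k-3})$. The vertices still to be treated are of two kinds.

The first kind are ordinary vertices $v$ whose bundles contain crowded leaves. Here $|\Lambda_0(v)|$ is at most the number of these leaves, and $|L_0(v)|\le m$. By \eqref{eq:crowded}, the expected sum of $|\Lambda_0(v)|\,|L_0(v)|$ over such $v$ is at most $m^2(\eta+o(1))$.

The second kind are vertices $v$ that are small in $T$. Let the branches of $v$ in $T_0$ have $s_1\le\dots\le s_r$ leaves. Since $s_i^2\le s_rs_i$, we have
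\[
|\Lambda_0(v)|\,|L_0(v)|=\sum_{i<r}s_i\sum_js_j\le\sum_{i\ne j}s_is_j.
\]
The right side counts the ordered pairs of distinct elements of $X$ with lowest common ancestor $v$. Each such pair lies in one blob or one bundle. So the sum over all small $v$ is $m^2(\OO(\eta)+o(1))$.

Hence the remaining moves change $\EE\,e$ by $n_1^{k-1}(\OO(\eta)+o(1))$. We combine this with \eqref{eq:T1}, \eqref{eq:special} and the expansion $n^k=n_1^k-k(q-1)n_1^{k-1}+\OO(n_1^{k-2})$ to get
\[
\EE\,e(T_0^*)-In^k=-n_1^{k-1}\big(\kappa\av\psi+k\Delta+\OO(\eta)+o(1)\big).
\]
The left side is at most $n^{k-1}a_n$, which does not depend on $N$. As $m$ varies, $n=q(m-1)+1$ runs through all large admissible values. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\liminf a_n\ge\limsup a_n-\OO(\eta)$. The constant does not depend on $\eta$, and $\eta$ is arbitrarily small, so $a_n$ converges. By \eqref{eq:an}, both expansions hold. For $d=2$ they coincide. The inequalities for the constants follow from $M_n(D)\ge I$, Theorem~\ref{thm:rate}, and the fact that $a_n\le0$ by \eqref{eq:tI}.
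\end{proof}

The two propositions also identify the limit. For every $\eta\in(0,1/d)$, the constant $\lambda_d(D)$ in the general case, or $\lambda_d^*(D)$ in the strict case, equals
\begin{equation}\label{eq:formula}
\kappa I-\lim_{N\to\infty}\big(\kappa\av\psi+k\Delta\big)+\OO(\eta).
\end{equation}

\section{The Constants for Stars and Binary Caterpillars}\label{sec:examples}

Let $C_k$ be the star with $k$ leaves. Let $F_k^2$ be the binary caterpillar with $k$ leaves, that is, the binary tree whose internal vertices form a path starting at the root.

\begin{theorem}\label{thm:examples}
For $3\le k\le d$, we have
\[
\lambda_d(C_k)=\lambda_d^*(C_k)=\binom k2I_d(C_k).
\]
For $k\ge4$ and $d\ge2$, we have
\[
\lambda_d(F_k^2)=0,\qquad\lambda_d^*(F_k^2)=-\frac{(d-2)k(k-2)}2.
\]
\end{theorem}

\begin{proof}
By \cite[Theorem~1]{CDSW} and its proof, $I_d(C_k)=k!\binom dk/(d^k-d)$, and the complete $d$-ary tree with $n=d^h$ leaves contains $\binom dk(n^k-n)/(d^k-d)$ copies of $C_k$. For this tree, $t=I(1-n^{1-k})$. So $a_n\to0$ along the powers of $d$ in both families, and Theorem~\ref{thm:limit} together with \eqref{eq:an} gives the first assertion.

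Since $\gamma(F_k^2,F_n^2)=1$, we have $I_d(F_k^2)=1$ and $\lambda_d(F_k^2)=0$. It remains to evaluate \eqref{eq:formula} in the strict case. A tuple with two leaves below each of two children of a vertex does not induce a caterpillar. As $k\ge4$ and $t(T)\to1$, there are no special vertices for large $N$. Hence $\Delta=0$, and the leaves of $T$ form one segment followed by one blob.

With probability $1-\OO(\eta)$, no two entries of $Z$ lie in a common bundle or blob. On this event, two leaves in position $(B)$ at an ordinary vertex $v$ always complete a caterpillar. Two leaves in position $(S)$ do so exactly when $Z$ has no entry below $v$. If the $j$-th leaf $x$ of $T$ lies in a bundle, it follows that
\[
\beta(x)=1+\OO(\eta),\qquad g(x)=(j/N)^{k-2}+\OO(\eta).
\]
Thus $\av\psi=q-(q-1)/(k-1)+\OO(\eta)$. Letting $\eta\to0$ in \eqref{eq:formula}, we obtain
\[
\lambda_d^*(F_k^2)=\binom k2\Big(1-q+\frac{q-1}{k-1}\Big)=-\frac{(d-2)k(k-2)}2.\qedhere
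\]
\end{proof}

The $d$-ary caterpillars attain this value asymptotically, as can be read off from the exact count stated after \cite[Theorem~2]{CDSW}. The theorem shows that no strictly $d$-ary trees do better to this order.

\section{A Non-Binary Tree with Constant Inducibility}\label{sec:counter}

The inducibility of a binary tree is the same for all $d$ \cite[Theorem~7]{CDSW}. Conjecture~1 of \cite{CDSW} asserts that no other $d$-ary tree has the same inducibility for $d,d+1,d+2,\dots$. Let $E$ be the tree with six leaves whose three branches are cherries. It is the even ternary tree $E_6^3$ of \cite{DW}, and $I_3(E)=15/121$ by \cite[Theorem~1]{DW}. The next proof follows the method used for stars in \cite{CDSW}, namely induction combined with the multinomial expansion.

\begin{theorem}\label{thm:counter}
We have $I_d(E)=15/121$ for every $d\ge3$.
\end{theorem}

\begin{proof}
Since $I_d(E)\ge I_3(E)$ and $6!/(8\cdot726)=15/121$, it suffices to prove $c(E,T)\le|T|^6/(8\cdot726)$ for every tree $T$. We use induction, the case of a single leaf being trivial. Let the branches $T_1,\dots,T_r$ of $T$ have $n_1\ge\dots\ge n_r$ leaves, and put $P=\sum_{i<j<l}(n_in_jn_l)^2$. Then $c(E,T)\le\sum_ic(E,T_i)+P/8$, so we need only show that
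\begin{equation}\label{eq:726}
\Big(\sum_in_i\Big)^6\ge\sum_in_i^6+726P.
\end{equation}
We may assume $r\ge3$. Write $P=P_0+P_1$ with $P_0=(n_1n_2n_3)^2$, and expand the left side into $r^6$ products.

For each triple of indices, $540$ products involve exactly those three indices. By the inequality of arithmetic and geometric means, the products with exactly three indices sum to at least $540P$. Likewise, the $3\cdot62=186$ products that involve exactly two indices, both from $\{1,2,3\}$, sum to at least $186P_0$.

For each triple $i<j<l$ other than $(1,2,3)$, choose $h<l$ with $h\notin\{i,j\}$. Then
\[
(n_in_jn_l)^2\le n_i^2n_j^2n_ln_h\qquad\text{and}\qquad(n_in_jn_l)^2\le n_i^3n_jn_ln_h.
\]
The first monomial has coefficient $180$ in the expansion and determines the triple. The second has coefficient $120$ and arises from at most two triples. So the products with four indices sum to at least $(180+60)P_1\geq186P_1$. As $540+186=726$, this proves \eqref{eq:726}.
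\end{proof}

The proof uses no bound on the degrees. Hence $15/121$ is also the inducibility of $E$ among all topological trees, which gives an explicit value of the kind requested in \cite{DWtop}.

\section{Concluding Comments}

The compactness argument in Section~\ref{sec:limit} gives no rate for the remainder in Theorem~\ref{thm:limit}.

\begin{question}
Can $o(n^{-1})$ be replaced by $\OO(n^{-1-c})$ for some $c>0$?
\end{question}

Formula \eqref{eq:formula} can be evaluated only when enough is known about the extremal trees, and even the sign of the constants is unknown in general.

\begin{question}
Which $d$-ary trees satisfy $\lambda_d(D)=0$, and which satisfy $\lambda_d^*(D)<0$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BP}
D.~Brosch and D.~Puges, Getting to the root of the problem: sums of squares for limits of trees, arXiv:2404.12838.

\bibitem{CDSW}
\'E.~Czabarka, A.~A.~V. Dossou-Olory, L.~A. Sz\'ekely and S.~Wagner, Inducibility of $d$-ary trees, arXiv:1802.03817. Statement numbers refer to the version of February 2018.

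\bibitem{CSW}
\'E.~Czabarka, L.~A. Sz\'ekely and S.~Wagner, Inducibility in binary trees and crossings in random tanglegrams, \emph{SIAM J. Discrete Math.} 31 (2017), 1732--1750.

\bibitem{DW}
A.~A.~V. Dossou-Olory and S.~Wagner, Further results on the inducibility of $d$-ary trees, \emph{Australas. J. Combin.} 81 (2021), 1--24; arXiv:1811.11235.

\bibitem{DWtop}
A.~A.~V. Dossou-Olory and S.~Wagner, Inducibility of topological trees, arXiv:1802.06696.

\bibitem{DWsmall}
A.~A.~V. Dossou-Olory and S.~Wagner, On the inducibility of small trees, \emph{Discrete Math. Theor. Comput. Sci.} 21 (2019), no.~4; arXiv:1811.12010.

\bibitem{FHP}
N.~Forman, C.~Haulk and J.~Pitman, A representation of exchangeable hierarchies by sampling from random real trees, \emph{Probab. Theory Related Fields} 172 (2018), 1--29.

\bibitem{HS}
B.~Hollering and S.~Sullivant, Exchangeable and sampling consistent distributions on rooted binary trees, arXiv:1902.03321.

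\bibitem{PG}
N.~Pippenger and M.~C. Golumbic, The inducibility of graphs, \emph{J. Combin. Theory Ser. B} 19 (1975), 189--203.

\end{thebibliography}

\end{document}
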